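# On the width and shape of anomalously localised states in three-dimensional disordered conductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how wide, and how rare, the peaks of anomalously localised wave functions are in the three-dimensional Anderson model with weak Gaussian disorder. Let $\ell$ be the mean free path and $0<|E|<2$. We prove that a peak whose height is a large power of $\ell$, and which decays within a distance $R$, has probability $e^{-S}$ with $S=\max(\ell R^{-1/4},\ell^{6/7})$. This holds up to logarithmic factors in $S$, for $R$ up to nearly $\ell$. Narrow peaks are thus exponentially rarer than wide ones. The dominant peaks in this range are elongated, with participation number $\ell^{1+o(1)}$, cross-section $\ell^{6/7+o(1)}$ and length at least $\ell^{4/7-o(1)}$. We also prove that, throughout the band, the tail of the intensity distribution is heavier than the sigma model and the direct optimal fluctuation method predict.

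---

Most wave functions of a weakly disordered conductor fill the whole sample, and their intensities fluctuate much as random matrix theory prescribes. A small fraction reach a very large local intensity $t=V|\psi(0)|^2$, where $V$ is the volume. These anomalously localised states (ALS) govern the tail of the intensity distribution $f(E,t)$ [1,2].

In three dimensions (3D) there are two competing descriptions, both developed for continuum models. The diffusive non-linear sigma model (DNLSM) gives $\ln f\sim-\ell^2\ln^3t$, where $\ell$ is the mean free path [2]. The direct optimal fluctuation method gives $\ln f\sim-\ell\ln^3t$ and attributes ALS to a small potential well inside a barrier and a Bragg mirror [3]. That calculation assumes a spherically symmetric optimal potential.

Uski, Mehlig and Schreiber [4] imaged ALS by diagonalising the Anderson model at $E\simeq-1.7$. In 3D they found a very narrow peak on a flat background. They left open how its width depends on the parameters, and whether local traps produce it. Ring-shaped traps [5] and period-doubling fluctuations near the band centre [6] have also been proposed. None of these works establishes which trap is optimal in the 3D Anderson model.

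In the following we answer both questions of Ref. [4] for weak disorder and high peaks, in an energy range that includes $E=-1.7$. We make no saddle-point approximation, and our bounds are uniform in the sample size.

The Hamiltonian is $H=H_0+v$ on a cube of $V$ sites centred at the origin, with periodic or hard-wall boundaries. Here $H_0$ is nearest-neighbour hopping, with dispersion $\varepsilon(k)=2\sum_i\cos k_i$. The potentials $v_x$ are independent centred Gaussians of variance $W^2/12$. We put
$$\ell=12/W^2,$$
which is the mean free path up to an energy-dependent factor. The eigenfunctions $\psi_j$ are real and normalised.

We fix a closed energy window $I$ of positive length in the range $0<|E|<2$. Positive constants $c,C$ depend only on $I$. Throughout, $\ell$ is large, $t\ge\ell^4$ and $V\ge t^2$. We write $|x|$ for the maximum norm, $B_R=\{|x|\le R\}$, and $\|\cdot\|$ for the $l^2$ or operator norm.

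The weight of the eigenfunctions with a property $\mathcal A$ is
$$\mathcal P[\mathcal A]=\Big\langle\sum_{E_j\in I}|\psi_j(0)|^2\,\mathbf 1(\psi_j\text{ has }\mathcal A)\Big\rangle .\tag{1}$$
In particular $\mathcal P[V|\psi(0)|^2\ge t]=\int_I dE\,\varrho(E)\int_t^\infty t'f(E,t')\,dt'$, where $\varrho$ is the density of states. Replacing $|\psi_j(0)|^2$ by $1/V$ in (1) changes the weights below by at most a factor $V$. Our results therefore also hold for this plain count when $\ln V\le\ell^{6/7}$.

The *width* of an ALS is the least integer $R$ such that
$$\sum_{R\le|x|\le R+1}|\psi(x)|^2\le t^{-1/2}|\psi(0)|^2 .\tag{2}$$
A peak that has returned to a background $V|\psi|^2=O(1)$ at a distance $R\ll\ell$ has width at most $R$. We define
$$P(t,R)=\mathcal P\big[V|\psi(0)|^2\ge t,\ \text{width}\le R\big].$$

**Theorem 1.** *Let $t\ge\ell^{65}$, $C\ln t\le R\le\ell/\ln^8\ell$ and $S=\max(\ell R^{-1/4},\ell^{6/7})$. Then*
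$$\frac{cS}{\ln^2\ell}\le-\ln P(t,R)\le CS\ln^4t .\tag{3}$$
*For $R\le\ell^{4/7}$ the condition $t\ge\ell^4$ suffices.*

**Theorem 2.** *For all $t\ge\ell^4$,*
$$-\ln\mathcal P[V|\psi(0)|^2\ge t]\le C\min\big(\ell^{6/7}\ln\ell\,\ln^3t,\ \ \ell\ln^2t+\ln^3t\big).\tag{4}$$
*The second bound holds for every energy window in the band.*

To describe the shape, let the *peak* $\phi$ be the normalised restriction of $\psi$ to $B_R$, with $R$ the width. Its *core* is $\Omega=\{x:|\phi(x)|\ge\ell^{-2}\}$. For $R\le\ell$ the core carries more than half of $\|\phi\|^2$. The *length* $d(\phi)$ is the side of the smallest cube containing $\Omega$. The *cross-section* $s(\phi)$ is the largest number of sites in a projection of $\Omega$ along a lattice axis.

**Theorem 3.** *Fix $p\ge65$ and a small $\epsilon>0$, put $t=\ell^p$, and let $\ell\to\infty$.*

*(a) Among all states with $V|\psi(0)|^2\ge t$, those of width at most $\ell^{4/7-\epsilon}$ carry a fraction less than $\exp(-\ell^{6/7})$ of the weight.*

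*(b) Among the states counted by $P(t,\ell/\ln^8\ell)$, all but a fraction $\exp(-\ell^{6/7})$ satisfy*
$$\Big(\sum_x\phi(x)^4\Big)^{-1}=\ell^{1+o(1)},\qquad s(\phi)=\ell^{6/7+o(1)},\qquad d(\phi)\ge\ell^{4/7-o(1)} .\tag{5}$$

The exponents have a simple heuristic origin. The Fermi surface is unusually flat at $(\pi/2,\pi/2,k_0)$, where $2\cos k_0=E$. A wave packet with this momentum fits into a needle of size $L\times L^{1/2}\times L^{1/4}$ and can be trapped by a potential of order $1/L$. The Gaussian cost of that potential is $\ell L^{7/4}/L^2=\ell L^{-1/4}$. The remaining disorder scatters the wave out through about $L^{3/2}$ channels, each of which must be closed. The two costs balance at $L=\ell^{4/7}$.

We first prove that such traps are at least as likely as claimed. We read off the potential from a prescribed wave function, following von Neumann and Wigner [7]. Anisotropic versions of their construction, related to Knapp's example in Fourier analysis, are known for deterministic potentials [8]. The additional task here is to find the probability of a trap in the presence of disorder. For this we use the wave function as integration variable, as Kunz and Souillard did in one dimension [9].

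Let $E_0$ lie in the interior of $I$, and let $n$ be the integer part of a large constant times $\ln t$. We call the potential in a set $\Lambda$ a *trap* if $H\psi=E_0\psi$ has a real solution at all sites of $\Lambda$ with the following properties: $|\psi(0)|\ge c$, $|\psi|\le C$ in $\Lambda$, and $|\psi|\le Ce^{-cn}$ at the sites on either side of the boundary of $\Lambda$. We write $N=|\Lambda|$.

**Lemma 1.** *If $\Lambda\subset B_{R-1}$, $R\le t^{1/2}$ and $N\le C\ell n^3$, then $P(t,R)\ge cN^{-1}\,\mathrm{Prob}(\text{trap})$.*

*Proof.* For a trap, $h=\psi1_\Lambda$ satisfies $\|h\|^2\le CN$ and $\|(H-E_0)h\|\le t^{-4}|h(0)|$. Let $\Pi$ project onto $|H-E_0|\le2t^{-4}$. Then $\|(1-\Pi)h\|\le|h(0)|/2$, so $\Pi(0,0)\ge c/N$.

The trap event does not involve $v_x$ for $x\notin\Lambda$. Spectral averaging [10] bounds the average of $\Pi(x,x)$ over such a $v_x$ by the length of the energy interval times the maximum of the Gaussian density. This gives $C\ell^{1/2}t^{-4}$.

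States with $V|\psi_j(0)|^2<t$ contribute at most $(t/V)\operatorname{tr}\Pi$ to $\Pi(0,0)$. Given a trap, the mean of this quantity is at most $N/t+C\ell^{1/2}t^{-3}$. States violating (2) at $R$ contribute at most $t^{1/2}\sum_{R\le|x|\le R+1}\Pi(x,x)$, with mean at most $CR^2\ell^{1/2}t^{-7/2}$. Both means are $o(1/N)$. ∎

**Lemma 2.** *There is an $E_0$ such that, for $\ell^{-1/7}\le\delta\le c$, some $\Lambda\subset B_{Cn/\delta^4}$ with $N\le Cn^3\delta^{-7}$ satisfies*
$$-\ln\mathrm{Prob}(\text{trap})\le Cn^3\big[\ell\delta+\delta^{-6}\ln(1/\delta)\big].\tag{6}$$

*Proof. The needle.* Choose $E_0=2\cos k_0$ with $k_0/\pi$ rational. The carrier wave
$$\kappa(x)=\cos\big[\tfrac\pi2(x_1+x_2)+k_0x_3+\vartheta\big]$$
takes finitely many values, and we choose $\vartheta$ so that none is zero. Let $\kappa'$ be the corresponding sine. Introduce
$$\xi=x_1+x_2,\qquad y=x_3-\tfrac12\xi\sin k_0,\qquad z=x_1-x_2,$$
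and $\rho^2=\delta^8\xi^2+\delta^4y^2+\delta^2z^2$. For complex $|\zeta|\le3$ put
$$A_\zeta=e^{-\sqrt{1+\rho^2}+\zeta\delta y},\qquad\psi_\zeta=\kappa A_\zeta,\qquad u_\zeta=E_0-H_0\psi_\zeta/\psi_\zeta .$$
With $\nabla_iA=A(x+e_i)-A(x-e_i)$ we have exactly
$$(H_0-E_0)\kappa A=-\kappa'\,(\nabla_1+\nabla_2+\sin k_0\nabla_3)A+\kappa\cos k_0\,[A(x+e_3)+A(x-e_3)-2A].$$
In the Taylor expansion of the first term, the first derivatives combine to $4\partial_\xi A$ and the $\partial_z^3$ terms cancel. Acting on $A_\zeta$, the derivatives $\partial_\xi,\partial_y,\partial_z$ give factors $O(\delta^4)$, $O(\delta^2+|\zeta|\delta)$ and $O(\delta)$. Hence
$$u_\zeta=O(\delta^4)\quad(|\zeta|\le\delta/2),\qquad u_\zeta=-\zeta^2\delta^2\cos k_0+O(\delta^3)\quad(|\zeta|\le3).\tag{7}$$
Tile the lattice with cubes of side $\lceil1/\delta\rceil$, and let $\Lambda$ be the union of those that meet $\{\rho\le n\}$. For $\zeta$ in the real segment $\Gamma=[-\delta/2,\delta/2]$ we have $|\psi_\zeta|\le e^{-\rho/2}$.

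*Change of variables.* Let $\zeta\in\Gamma$, and let $\chi$ be real and supported in $\Lambda$. The function $\psi=\psi_\zeta(1+\chi)$ solves $H\psi=E_0\psi$ in $\Lambda$ precisely when
$$v=u_\zeta+\frac{\mathcal L_\zeta\chi}{1+\chi},\qquad(\mathcal L_\zeta\chi)(x)=\sum_{x'\sim x}\frac{\psi_\zeta(x')}{\psi_\zeta(x)}\,[\chi(x)-\chi(x')].\tag{8}$$
The Jacobian of $\chi\mapsto v$ is $|D|/\prod_x(1+\chi_x)$, where $D(\zeta,\chi)=\det(H-E_0)_\Lambda$. The map is injective where $D\ne0$, since $v$ and the boundary values then determine $\psi$. We write $\mathcal L=\mathcal L_0$ and note that $\mathcal L_\zeta-\mathcal L=O(|\zeta|\delta)$ on both $l^2$ and $l^\infty$.

Put $q=\|\mathcal L\chi\|^2+\delta^2\|\chi\|^2$, and consider the Gaussian measure proportional to $e^{-\ell q/2}d\chi$. Under it, $\chi_x$ and $(\mathcal L\chi)_x$ have variances at most $1/(\ell\delta^2)$ and $1/\ell$. The set
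$$\mathcal C=\{\|\chi\|_\infty\le\delta^2,\ \|\mathcal L\chi\|_\infty\le\delta^3\}$$
is thus defined by $2N$ symmetric constraints, each at least $\delta^{-1/2}$ standard deviations wide. By Šidák's inequality [11], their joint probability is at least the product of their probabilities, which exceeds $e^{-\delta N}$.

Every $\chi\in\mathcal C$ gives a trap. Let $\mathbb E$ be the Gaussian average conditioned on $\mathcal C$. Jensen's inequality and $\mathbb E\ln(1+\chi_x)\le\mathbb E\chi_x=0$ yield
$$\ln\mathrm{Prob}(\text{trap})\ge-\delta N-\tfrac\ell2\,\mathbb E(\|v\|^2-q)-\tfrac12\ln\det(\mathcal L^T\mathcal L+\delta^2)+\mathbb E\ln|D| .\tag{9}$$

*The Gaussian cost.* By (8), $v=u_\zeta+\mathcal L\chi+v_1$ with $\|v_1\|\le C\delta\sqrt q$. Therefore
$$\|v\|^2-q\le2\|u_\zeta\|^2+2u_\zeta\cdot\mathcal L\chi+C\delta q .$$
The middle term is odd in $\chi$ and averages to zero. Restricting to $\mathcal C$ truncates each ray from the origin, so $\mathbb Eq\le N/\ell$. With (7) we obtain
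$$\ell\,\mathbb E(\|v\|^2-q)\le CN(\ell\delta^8+\delta).\tag{10}$$

*The determinants.* Let $a_j$ be the moduli of the eigenvalues of $(H_0-E_0)_\Lambda$, and put $F(b)=\sum_j\ln(a_j+b)$. Cutting the bonds between the cubes is a perturbation of rank at most $C\delta N$. In each cube the eigenvalues are the values of $\varepsilon$ on a grid of spacing of order $\delta$. Since the free density of states is bounded,
$$\#\{j:a_j\le a\}\le C(a+\delta)N.\tag{11}$$
Dyadic summation then gives $F(C\delta)-F(\delta^2)\le C\delta N\ln(1/\delta)$.

We have $\mathcal L=-\kappa^{-1}Z\kappa$ with $Z=(H_0-E_0)_\Lambda+O(\delta)$. The singular values of $\mathcal L$ and $Z$ have the same product and agree up to bounded factors. For invertible $Z$, write $\det(\mathcal L^T\mathcal L+\delta^2)=(\det Z)^2\prod_j(1+\delta^2/\sigma_j^2)$, where $\sigma_j$ are the singular values of $\mathcal L$. Weyl's inequality now gives
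$$\tfrac12\ln\det(\mathcal L^T\mathcal L+\delta^2)\le F(C\delta).\tag{12}$$
The case of singular $Z$ follows by continuity.

For fixed $\chi\in\mathcal C$, Eq. (8) makes $D$ holomorphic in $\zeta$, and $v=-\zeta^2\delta^2\cos k_0+O(\delta^3)$ for $|\zeta|\le3$. Hence $U(\zeta)=\ln|D|-F(C\delta^2)$ is subharmonic and non-positive. At $\zeta_*=e^{i\pi/4}$ the leading potential is an imaginary constant, which is non-zero because $E_0\ne0$. The singular values of $(H-E_0)_\Lambda$ are then at least $(1-C\delta)\max(a_j,c\delta^2)$. Treating $a_j\le\delta$ and $a_j>\delta$ separately in (11), we find $U(\zeta_*)\ge-C\delta N$.

Consider the domain between $\Gamma$ and the confocal ellipse of semi-major axis 3. Let $\omega$ be its harmonic measure seen from $\zeta_*$. The Joukowski map sends the domain to an annulus and shows that $\omega(\Gamma)\ge c/\ln(1/\delta)$. Since $U(\zeta_*)\le\int_\Gamma U\,d\omega$,
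$$\frac1{\omega(\Gamma)}\int_\Gamma\ln|D|\,d\omega\ge F(\delta^2)-C\delta N\ln(1/\delta).\tag{13}$$
The measure $\omega$ does not depend on $\chi$. Averaging (9) over $\zeta\in\Gamma$ and inserting (10), (12) and (13) proves (6). ∎

*Proof of the upper bound in (3), and of Theorem 2.* Take $\delta=\max[\ell^{-1/7},(Cn/R)^{1/4}]$ in Lemmas 1 and 2. This gives the upper bound in (3). The choice $\delta=\ell^{-1/7}$, with $R=Cn\ell^{4/7}$, gives the first bound in (4).

For the second bound, take any $E_0$ and choose $\lambda,\lambda'>0$ with $4\cosh\lambda-2\cosh\lambda'=E_0$. Put $\Lambda=B_n$ and
$$\psi_0=(-1)^{x_3}e^{-\lambda|x_1|-\lambda|x_2|-\lambda'|x_3|}.$$
The potential $u_0=E_0-H_0\psi_0/\psi_0$ is bounded and vanishes off the three coordinate planes. Thus $\|u_01_\Lambda\|^2\le Cn^2$.

Use (8) with $\chi$ supported in $\Lambda+e_1$ and $\|\chi\|_\infty\le\ell^{-1/2}$, so that $v-u_0=O(\ell^{-1/2})$. The potential $v_x$ is affine in $\chi_{x+e_1}$, with slope bounded away from zero. Otherwise it depends only on sites whose first coordinate is at most $x_1$. The map is therefore triangular and injective, with Jacobian at least $c^N$. Integration gives $\mathrm{Prob}(\text{trap})\ge\exp(-C\ell n^2-Cn^3)$, and Lemma 1 applies. ∎

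We now show that no trap within the range of Theorem 1 is substantially more likely. This requires three estimates for free waves on $\mathbb Z^3$. For $E\in I$ let $\Pi_a$ project onto $|H_0-E|\le a$. Let $Q$ be a cube of side $L$, and let $\Omega$ be a set whose three axial projections have at most $s$ sites. Then
$$\|\Pi_a\|_{2\to4}\le Ca^{7/16},\qquad\|1_Q\Pi_a\|\le C(La)^{1/2},\qquad\|1_\Omega\Pi_a\|\le Cs^{1/4}a^{3/8}.\tag{14}$$
Only small $a$ needs an argument.

For the first estimate we use a theorem of Cuenin and Schippa [12]. It states that $\delta(H_0-E)$ is bounded from $l^{14/11}$ to $l^{14/3}$, uniformly on compact sets of energies avoiding $0,\pm2,\pm6$. Thus $\|\Pi_a\|_{2\to14/3}\le Ca^{1/2}$, and we interpolate with $\|\Pi_a\|\le1$.

For the second, split the energy shell into three parts, with $|\partial\varepsilon/\partial k_i|\ge c$ on the $i$th. Apply Cauchy–Schwarz in $k_i$ and Plancherel's identity in the other two variables. The squared norm on each plane $x_i=\text{const}$ is then at most $Ca$.

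For the third, note that $\sum_i(\varepsilon-2\cos k_i)=2\varepsilon$. We may therefore split the shell into three parts, with $c\le|\varepsilon-2\cos k_i|\le4-c$ on the $i$th. At fixed $k_i$ the Fermi curve in the other two variables then has non-vanishing curvature. The Stein–Tomas theorem [13] bounds the two-dimensional shell projector by $Ca^{1/2}$ from $l^2$ to $l^6$, and hence by $Ca^{3/8}$ from $l^2$ to $l^4$. By Plancherel's identity in $x_i$ and Minkowski's inequality, the same bound holds into the mixed space $l^4_{x_\perp}l^2_{x_i}$. Hölder's inequality on the projection of $\Omega$ completes the argument.

Let $K=|H_0-E-i\eta|^{-1/2}$, where $\ln^5\ell/\ell\le\eta\le1/2$, and put $\tau=1/\ln\ell$. The operator $J=K(H_0-E-i\eta)K$ is unitary. Summing (14) over dyadic $a\ge\eta$ gives
$$\|K\|_{2\to4}\le C\eta^{-1/16},\quad\|1_QK\|^2\le CL\ln\ell,\quad\|1_\Omega K\|\le Cs^{1/4}\eta^{-1/8},\quad K^4(0,0)\le C/\eta .\tag{15}$$

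We separate the disorder into a harmless part and a rare part. Random operators of the form $KvK$ have been treated in a similar way in Ref. [14]. For a fixed set $B\subset B_\ell$ and any $M>0$, we claim that with probability at least $1-e^{-M}$,
$$v1_B=v^\circ+u,\qquad\|Kv^\circ K\|\le\tau/2,\qquad\|u\|^2\le2M/\ell ,\tag{16}$$
with $v^\circ$ and $u$ supported in $B$.

Indeed, $Kv1_BK=\sum_{x\in B}v_xK|x\rangle\langle x|K$ is a Gaussian matrix series of dimension $|B|$. Its variance is at most $\ell^{-1}K^2(0,0)\|K\|^2\le C\ln\ell/(\ell\eta)$. The mean norm of such a series is at most the square root of $2\ln(2|B|)$ times its variance [15], which here is below $\tau/4$. So the norm is at most $\tau/2$ with probability at least $1/2$. By Gaussian isoperimetry [16], $v$ lies farther than $\sqrt{2M/\ell}$ from a set of measure $1/2$ with probability at most $e^{-M}$. This proves (16).

**Lemma 3.** *Outside an event of probability $\ell e^{-M}$ the following holds. Let $\phi$ be normalised and supported in $B_\ell$, with $\|(H-E')\phi\|\le\eta$ for some $E'\in I$. Then, for some $E\in I$,*
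$$\|K^{-1}\phi\|\le C\eta^{1/2}+C\eta^{-1/16}(M/\ell)^{1/2}\|\phi\|_4 .\tag{17}$$
*If $M\le c\,\ell\eta^{1/4}$, then moreover*
$$\|\phi\|_4^{-4}\ge c\eta^{-7/4},\qquad s(\phi)\ge c\eta^{-3/2},\qquad d(\phi)\ge c/(\eta\ln\ell).\tag{18}$$

*Proof.* Impose (16) with $B=B_\ell$ on a grid of energies of spacing $\eta$, and let $E$ be the grid point nearest to $E'$. Then
$$K(H-E-i\eta)\phi=(J+Kv^\circ K)K^{-1}\phi+Ku\phi .$$
The left side has norm at most $3\eta^{1/2}$, and $J+Kv^\circ K$ has an inverse of norm at most 2. By Hölder's inequality, $\|Ku\phi\|\le\|K\|_{2\to4}\|u\|\,\|\phi\|_4$. This gives (17).

If $M\le c\ell\eta^{1/4}$, the bound $\|\phi\|_4\le C\eta^{-1/16}\|K^{-1}\phi\|$ absorbs the last term of (17). Hence $\|K^{-1}\phi\|\le C\eta^{1/2}$. Apply (15) to $\phi=K(K^{-1}\phi)$ and use $\|1_\Omega\phi\|^2\ge1/2$ to obtain (18). ∎

A cheap trap must therefore have a large cross-section. The next lemma shows that a large cross-section is itself costly.

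**Lemma 4.** *Let $B=B_R$ with $R\le\ell/\ln^8\ell$, and let $m\ge\ln\ell$ be an integer. With probability at least $1-e^{-m}$, every real normalised $\phi$ supported in $B$, with $\|(H-E)\phi\|\le\ell^{-16}$ for some $E\in I$, has $s(\phi)<2m\ln^2\ell$.*

*Proof.* Suppose $s(\phi)\ge2m\ln^2\ell$. The core then contains a set $X$ of $m$ sites whose projections along one axis are distinct and congruent modulo $\lceil\ln\ell\rceil$. Summing over the projection plane gives
$$\sum_{x\ne x'\in X}|x-x'|^{-2}\le Cm\tau .\tag{19}$$
We restrict $E$ to a grid of spacing $\ell^{-16}$, which raises the error to $\gamma=2\ell^{-16}$. There are at most $C\ell^{16+3m}$ pairs $(E,X)$. We fix one pair and condition on $v'=v1_{B\setminus X}$. The aim is to show that the $m$ remaining potentials must lie close to a set of dimension at most $m/3$.

*Removing the resonant part.* Take $\eta=\ln^5\ell/\ell$, and apply (16) to $v'$ with $M=m\ln^2\ell$. The Hilbert–Schmidt norm of the rare part satisfies
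$$\|KuK\|_{\rm HS}^2\le K^4(0,0)\|u\|^2\le Cm\tau^3 .$$
So $KuK$ has at most $Cm\tau$ eigenvalues of modulus above $\tau/2$. Except with probability $e^{-M}$, we may thus write
$$Kv'K=T_1+T_2,\qquad\|T_1\|\le\tau,\qquad\operatorname{rank}T_2\le m/20 .$$
Put $\widetilde H=H_0+v'-E-i\eta(1-1_B)$. By (15), $\|\eta K1_BK\|\le\tau$. Therefore
$$K\widetilde HK=G^{-1}+T_2,\qquad G=(J+i\eta K1_BK+T_1)^{-1},\qquad\|G\|\le2 .\tag{20}$$

*Counting open channels.* The Fermi surface has non-zero Gaussian curvature where $k_1=k_2=k_3$. Let $\nu$ be a smooth probability measure on a small patch around such a point, so that $|\hat\nu(x)|\le C/|x|$ [13]. For $\alpha\in L^2(\nu)$ consider the free wave $w_0(x)=\int e^{ik\cdot x}\alpha\,d\nu$.

Let $\theta$ equal one on $B_{1/\eta}$, vanish outside $B_{2/\eta}$, and have gradient $O(\eta)$. The argument for the second estimate in (14) gives $\|\theta w_0\|\le C\eta^{-1/2}\|\alpha\|$ and $\|(H_0-E)\theta w_0\|\le C\eta^{1/2}\|\alpha\|$. By Cauchy–Schwarz, $b_0=K^{-1}\theta w_0$ satisfies $\|b_0\|\le C\|\alpha\|$. Define
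$$b=b_0-GT_1b_0,\qquad w=Kb .$$
If $T_2b=0$, then (20) gives $\widetilde Hw=[H_0-E-i\eta(1-1_B)]\theta w_0$, which vanishes on $B$. In that case $w$ solves $(H_0+v'-E)w=0$ in $B$.

The map $\alpha\mapsto w_0|_X$ has Gram matrix $\hat\nu(x-x')$. By (19), this differs from the identity by at most $Cm\tau$ in squared Hilbert–Schmidt norm. The correction $\alpha\mapsto(w-w_0)|_X$ has squared Hilbert–Schmidt norm at most $C\tau^2\|1_XK\|_{\rm HS}^2\le Cm\tau$. Hence all but $Cm\tau$ of the $m$ singular values of $\alpha\mapsto w|_X$ exceed $1/2$. The condition $T_2b=0$ removes at most $m/20$ more.

We obtain a subspace $Y\subset\mathbb C^X$ of codimension at most $m/10$. Each of its elements is the restriction $w|_X$ of a solution in $B$ with $\|w\|\le C\ell^{1/2}\|w|_X\|$.

*The constraint on the potential.* Put $g=v\phi1_X$. Since $\phi$ is supported in $B$,
$$\widetilde H\phi=(H_0+v'-E)\phi=-g+O(\gamma).$$
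Pairing with the solutions $w$ shows that $g$ lies within $C\gamma\ell^{1/2}$ of $Y^\perp$. By (20),
$$\phi=KG\,(K\widetilde H\phi-T_2K^{-1}\phi).$$
Consequently $(g,\phi|_X)$ lies within $\gamma\ell^2$ of a complex subspace of dimension at most $3m/20$. This subspace depends only on $v'$, $E$ and $X$. Taking real parts, we may replace it by a real subspace of dimension at most $m/3$.

The pair $(g,\phi|_X)$ is bounded, because $\|v\phi\|\le\|(H_0-E)\phi\|+\gamma\le9$. It therefore lies within $2\gamma\ell^2$ of one of $(C/\gamma)^{m/3}$ fixed points. On $X$ we have $v_x=g_x/\phi_x$ and $|\phi_x|\ge\ell^{-2}$. Each of the fixed points thus confines every $v_x$, $x\in X$, to an interval of length $C\gamma\ell^6$. The density of $v_x$ is at most $\ell^{1/2}$, so the conditional probability is at most
$$(C/\gamma)^{m/3}(C\gamma\ell^{13/2})^m\le(C\ell^{-25/6})^m .$$
Summing over $(E,X)$ gives $C\ell^{16+3m}[(C\ell^{-25/6})^m+e^{-m\ln^2\ell}]\le e^{-m}$. ∎

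*Proof of the lower bound in (3).* Since $\sum_j|\psi_j(0)|^2=1$, the weight $P(t,R)$ is at most the probability that a state of the required kind exists. By (2), its peak satisfies $\|(H-E_j)\phi\|\le Ct^{-1/4}$.

For $R\le\ell^{4/7}$, apply Lemma 3 with $1/\eta=CR\ln\ell$ and $M=c\ell\eta^{1/4}$. The last bound in (18) contradicts $d(\phi)\le2R+1$. Thus $P\le\ell\exp[-c\ell(R\ln\ell)^{-1/4}]$.

For larger $R$, take $\eta=\ell^{-4/7}$ and $M=c\ell^{6/7}$. Outside the exceptional event, (18) gives $s(\phi)\ge c\ell^{6/7}$. For $t\ge\ell^{65}$, Lemma 4 bounds the probability of this by $\exp(-c\ell^{6/7}/\ln^2\ell)$. ∎

*Proof of Theorem 3.* Part (a) follows by comparing (3) with (4).

For (b), the total weight is at least $\exp[-O(\ell^{6/7}\ln^4\ell)]$. With $M=m=\lceil\ell^{6/7}\ln^5\ell\rceil$, the exceptional events of Lemmas 3 and 4 are therefore negligible. Lemma 4 gives $s(\phi)\le C\ell^{6/7}\ln^7\ell$. Equation (18), with $\eta=\ell^{-4/7}\ln^{21}\ell$, gives all three lower bounds in (5).

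It remains to bound the participation number from above. Take $\eta=\ell^{-4/7}\ln^{-5}\ell$, so that $s(\phi)\eta^{3/2}\to0$. By (15),
$$\|K^{-1}\phi\|\ge c\,\eta^{1/2}\,[s(\phi)\eta^{3/2}]^{-1/4}\gg\eta^{1/2}.$$
The last term in (17) must then dominate. This gives $\|\phi\|_4\ge c\eta^{9/16}(\ell/M)^{1/2}=\ell^{-1/4-o(1)}$, as required. ∎

We summarise what these results imply for ALS. First, at weak disorder and $0<|E|<2$, the peak of a very intense ALS is wide. Its width is at least $\ell^{4/7-o(1)}$, that is, roughly $W^{-8/7}$ lattice spacings. A cavity of microscopic size costs $\ell^{1-o(1)}$ and contributes an exponentially small fraction of these states.

Second, the dominant peaks that decay within nearly a mean free path are far from spherical. A ball of diameter $\ell^{4/7}$ has cross-section $\ell^{8/7}$, whereas theirs is $\ell^{6/7+o(1)}$. The needle of Lemma 2, with $\delta=\ell^{-1/7}$, attains all three exponents in (5).

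Third, neither $\ln f\sim-\ell^2\ln^3t$ nor $\ln f\sim-\ell\ln^3t$ describes the far tail of the weakly disordered lattice model. By (4), the coefficient of $\ln^3t$ as $t\to\infty$ stays bounded as $W\to0$, in every energy window.

Finally, we note the limits of these results. They are asymptotic, so they do not conflict with the data of Ref. [4], for which $\ell=3$ and $t\le30$. We have not optimised the logarithms or the threshold $\ell^{65}$. The exponents come from the lattice Fermi surface, and we make no claim about continuum models. We have also not bounded from above the weight of states that decay only beyond $\ell/\ln^8\ell$. The DNLSM suggests that diffusive traps are costlier, but it remains unproved that $6/7$ is the exponent of the entire tail.

In conclusion, we have obtained matching bounds, up to logarithms, for the distribution of the width of ALS in the 3D Anderson model over nearly the whole ballistic range. The dominant traps in this range are long and shallow. Their size is set by the balance between the cost of the confining potential and the cost of closing the channels through which disorder lets the wave escape.

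---

[1] V. I. Fal'ko and K. B. Efetov, Phys. Rev. B **52**, 17413 (1995).

[2] A. D. Mirlin, J. Math. Phys. **38**, 1888 (1997); Phys. Rep. **326**, 259 (2000).

[3] I. E. Smolyarenko and B. L. Altshuler, Phys. Rev. B **55**, 10451 (1997).

[4] V. Uski, B. Mehlig, and M. Schreiber, Phys. Rev. B **66**, 233104 (2002).

[5] V. G. Karpov, Phys. Rev. B **48**, 4325 (1993); V. M. Apalkov, M. E. Raikh, and B. Shapiro, arXiv:cond-mat/0111047.

[6] V. M. Apalkov, M. E. Raikh, and B. Shapiro, arXiv:cond-mat/0307026.

[7] J. von Neumann and E. Wigner, Phys. Z. **30**, 465 (1929).

[8] A. D. Ionescu and D. Jerison, Geom. Funct. Anal. **13**, 1029 (2003); J.-C. Cuenin, arXiv:1709.06989.

[9] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980).

[10] F. Wegner, Z. Phys. B **44**, 9 (1981).

[11] Z. Šidák, J. Am. Stat. Assoc. **62**, 626 (1967).

[12] J.-C. Cuenin and R. Schippa, arXiv:2107.13400. For the underlying Fourier decay see also L. Erdős and M. Salmhofer, arXiv:math-ph/0604039, and K. Taira, arXiv:2005.09366.

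[13] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chaps. VIII and IX.

[14] J. Bourgain, Discrete Contin. Dyn. Syst. **8**, 1 (2002); A. Black, R. Drogin, and F. Hernández, arXiv:2502.02566.

[15] J. A. Tropp, Found. Trends Mach. Learn. **8**, 1 (2015), Theorem 4.1.1.

[16] M. Ledoux, *The Concentration of Measure Phenomenon* (American Mathematical Society, 2001), Chap. 2.
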